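\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,empheq,hyperref}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Dr}{\mathscr{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\vth}{\vartheta}
\newcommand{\ovl}{\overline}
\newcommand{\vi}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
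\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\newenvironment{proof*}{\noindent{\bf Proof.}}{\qed\medskip}
\newenvironment{vproof}[1]{\noindent{\bf Proof #1}}{\qed\medskip}
\newcommand{\step}[2]{\par\smallskip\noindent\textbf{Step #1:} #2\\}

\title{\sc The optimal dimension for the finite time extinction of damped Schr\"odinger equations on arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the dimensions in which the damping $a|u|^{-(1-m)}u,$ $0\le m<1,$ forces the $H^2$-solutions of the Schr\"odinger equation to vanish in finite time, whatever the open set $\Omega\subseteq\R^N.$ B\'egout and D\'{\i}az proved this property for $N\le3.$ We prove it for $N=4$ with no further assumption, so that singular potentials and the saturated case $m=0$ with a bounded source are included. For every $N\ge5$ we show that it fails on a bounded connected set, on which the known algebraic decay rate is optimal. For $H^1_0$ data and $a$ in the interior of the monotonicity cone, the last admissible dimension is $N=2.$ The proofs rest on an $L^2_tL^\infty_x$ Strichartz estimate which holds on every open set.
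\end{abstract}

\tableofcontents

\section{Introduction}

We study the vanishing in finite time of the solutions of
\begin{empheq}[left=\empheqlbrace]{align}
\label{nls}
\vi u_t+\Delta u+V(x)u+a|u|^{-(1-m)}u=f(t,x),&\text{ in }(0,\infty)\times\Omega,\\
u_{|\partial\Omega}=0,&\text{ on }(0,\infty)\times\partial\Omega,\\
\label{u0}
u(0)=u_0,&\text{ in }\Omega,
\end{empheq}
where $0\le m<1,$ $\Im(a)>0$ and $\Omega$ is an open subset of $\R^N$ on which no regularity is imposed.

This phenomenon was discovered by Carles and Gallo~\cite{CG} on compact manifolds. It was then established under a harmonic confinement by Carles and Ozawa~\cite{CO}, in bounded regular domains by B\'egout and D\'{\i}az~\cite{BD20}, and in $\R^N$ by B\'egout~\cite{B}. Our starting point is the work~\cite{BD22} of B\'egout and D\'{\i}az on arbitrary open sets. They prove extinction for $H^2$-solutions if $N\le3,$ and for $H^1_0$ data if $N=1$ (\cite[Theorems~3.9 and 3.5]{BD22}). In the next dimension, $N=4$ and $N=2$ respectively, they obtain an exponential decay, and beyond it an algebraic one. The papers~\cite{BD23,BD24} cover the remaining values of $a,$ and the case $m=0$ with $|\Omega|=\infty,$ without reaching higher dimensions. All these works combine the mass identity with a Gagliardo-Nirenberg inequality. Recently, Brze\'zniak, Zhai and Zhu~\cite{BZZ} obtained extinction for $H^1$ data on compact surfaces without boundary, for a related equation with $\frac12<m<1,$ by means of Strichartz estimates. The usual estimates of this kind (\cite{BGT,BSS}) require a regular geometry.

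Here we show that, in the setting of~\cite{BD22}, \emph{the $H^2$-solutions vanish in finite time on every open set if, and only if, $N\le4.$} The negative part is elementary: a chain of small cavities confines waves at the scale of their wavelength. The same cavities make $N=4$ a true endpoint, since they prevent any gain of derivatives from dispersion. We therefore work with $\|u_t\|_{L^2(\Omega)}$ instead of the mass. When $N=4,$ this quantity scales like the amplitude of $u,$ and we prove that it loses a fixed proportion of its value within a time of order $\|u_t\|_{L^2(\Omega)}^{1-m}.$ Two difficulties arise.

The first one is that the damping is weak where $u$ is large, and $H^2$ functions need not be bounded. We prove that $u\in L^2_tL^\infty_x$ nevertheless (Theorem~\ref{thmS}). Near a given point and at a given scale, either the complement of $\Omega$ has a small capacity and the waves disperse, or it has a large capacity and it screens the point from all longer waves. The screening is measured by a Wiener type estimate in the spirit of Maz'ya~\cite{M}. As in~\cite{BGT}, each frequency is followed on its own short time interval.

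The second difficulty appears when $m=0,$ or when $a$ lies on the boundary of the monotonicity cone. Then only one real component of $u_t$ is dissipated. We recover the other one from the fact that $t\longmapsto\ovl{u(t,x)}$ is almost the boundary value of a holomorphic function (Proposition~\ref{propH}). This part uses the real variable scheme of Caffarelli and Peral~\cite{CP} and the exponential integrability argument of Brezis and Merle~\cite{BM}.

The results are stated in Section~\ref{main}. Sections~\ref{disp} and \ref{holo} contain the two tools just described. The extinction theorems are proved in Section~\ref{proofext}, and their optimality in Section~\ref{proofopt}.

We close with some notation. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega),$ $p'$ for the conjugate exponent of $p,$ and $\langle x\rangle=1+|x|.$ Functions on $\Omega$ are extended by $0.$ The operator $H$ is $-\Delta$ with domain $\{u\in H^1_0(\Omega);\ \Delta u\in L^2(\Omega)\}.$ We set $g(u)=|u|^{-(1-m)}u.$ If $m=0,$ then $g(u)$ stands for a function $U$ such that $|U|\le1,$ and $U=u/|u|$ where $u\neq0.$ The positive constants $C$ and $c$ may change from line to line.

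\section{Main results}
\label{main}

The monotonicity cone is $C(m)=\big\{z\in\C;\ \Im(z)>0,\ 2\sqrt m\Im(z)\ge(1-m)|\Re(z)|\big\}.$

\begin{assum}
\label{ass}
The set $\Omega\subseteq\R^4$ is open, $0\le m<1,$ $a\in C(m),$ $V=V_1+V_2\in L^\infty(\Omega;\R)+L^4(\Omega;\R)$ and $f\in W^{1,1}\big((0,\infty);L^2(\Omega)\big).$ There is $T_0\ge0$ such that
\[
\omega=\Im(a)-\|f\|_{L^\infty((T_0,\infty)\times\Omega)}>0,
\]
and, if $m>0,$ such that $f(t)=0$ for $t>T_0.$
\end{assum}

\begin{defi}
A \emph{Lipschitz solution} is a function
\[
u\in W^{1,\infty}_{\rm loc}\big([0,\infty);L^2(\Omega)\big)\cap L^\infty_{\rm loc}\big([0,\infty);H^1_0(\Omega)\cap L^{m+1}(\Omega)\big)
\]
which satisfies~\eqref{nls} in $\Dr'\big((0,\infty)\times\Omega\big).$
\end{defi}

\noindent
The $H^2$-solutions given by~\cite[Theorem~2.10]{BD22} for $u_0\in D(H)\cap L^{2m}(\Omega)$ are Lipschitz solutions. That theorem excludes one boundary ray of $C(m)$ if $m>0,$ and the sets of infinite measure if $m=0.$ In these two cases, Lipschitz solutions are constructed in~\cite{BD23,BD24}.

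\begin{thm}[\textbf{Finite time extinction for $N=4$}]
\label{thm4}
Let Assumption~$\ref{ass}$ hold and let $u$ be a Lipschitz solution. Then $u(t)=0$ for any $t\ge T_\star,$ where
\[
T_\star\le T_0+C\cY^{1-m},\qquad\cY=\|u_t\|_{L^\infty((T_0,\infty);L^2(\Omega))}+\|f_t\|_{L^1((T_0,\infty);L^2(\Omega))}<\infty.
\]
The constant $C$ does not depend on $\Omega.$ It depends only on $m,$ $a,$ $\omega$ and on an upper bound $M$ for $c_V\big(\cY+c_V\|u(T_0)\|_2\big)^{1-m},$ where $c_V=\|V_1\|_\infty+\|V_2\|_4^2.$
\end{thm}

\begin{thm}[\textbf{Finite time extinction for $N=2$ and $H^1_0$ data}]
\label{thm2}
Let $\Omega\subseteq\R^2$ be open, let $0<m<1,$ let $a$ belong to the interior of $C(m)$ and let $V$ be a real constant. Let $u_0\in H^1_0(\Omega)$ and $f\in L^1\big((0,\infty);H^1_0(\Omega)\big),$ with $f(t)=0$ for $t>T_0.$ Then the weak solution given by \emph{\cite[Theorem~2.6]{BD22}} vanishes for
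\[
t\ge T_0+C(m,a)\Big(\|\nabla u(T_0)\|_2+\|u(T_0)\|_2^\frac2{3-m}\Big)^{1-m}.
\]
\end{thm}

\begin{thm}[\textbf{No extinction in higher dimensions}]
\label{thmno}
For any $N\ge3,$ there is a bounded connected open set $\Omega\subset\R^N$ with the following property. Let $k\in\{1,2\}$ with $N>2k,$ let $0\le m<1,$ $a\in C(m),$ $V=0$ and $f=0.$ Let $\eps(t)>0$ tend to $0$ as $t\to\infty.$ Then for any $u_0$ in a dense $G_\delta$ subset of $D(H^{k/2}),$ the solution of \eqref{nls}--\eqref{u0} satisfies
\[
\limsup_{t\to\infty}\frac{t^\gamma\|u(t)\|_2}{\eps(t)}=\infty,\quad\text{where}\quad\gamma=\frac{2k}{(1-m)(N-2k)}.
\]
\end{thm}

\noindent
Together with~\cite[Theorem~3.9]{BD22}, Theorems~\ref{thm4} and \ref{thmno} give the following.

\begin{cor}
All the $H^2$-solutions described in \emph{\cite[Assumption~3.2]{BD22}} vanish in finite time if, and only if, $N\le4.$
\end{cor}

\begin{rmk}
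Theorem~\ref{thmno} also shows that the bounds $\|u(t)\|_2=O(t^{-\gamma})$ of \cite[Theorems~3.7 and 3.12]{BD22} cannot be improved. For $H^1_0$ data, one case is not decided here, namely $N=2$ with $m=0$ or with $a$ on the boundary of $C(m).$
\end{rmk}

\noindent
The linear estimate behind the extinction theorems is the following.

\begin{thm}[\textbf{A Strichartz estimate on arbitrary open sets}]
\label{thmS}
Let $N\in\{2,4\},$ let $\Omega\subseteq\R^N$ be open and let $J=(-1,2).$ Let $u\in H^1\big(J;L^2(\Omega)\big)\cap L^2\big(J;H^1_0(\Omega)\big),$ and assume that $F=\vi u_t+\Delta u$ satisfies $\|F(t)\|_{L^3(\Omega)+L^\infty(\Omega)}\le F_0$ for almost every $t\in J.$ Then
\[
\|u\|_{L^2((0,1);L^\infty(\Omega))}\le C\big(\|u\|_{L^2(J\times\Omega)}+\|W\|_{L^2(J\times\Omega)}+F_0\big),
\]
where $W=H^{1/2}u$ if $N=2,$ $W=\vi u_t$ if $N=4,$ and $C$ is an absolute constant.
\end{thm}

\section{On the dispersion in arbitrary open sets}
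\label{disp}

In this section $N\in\{2,4\},$ and all constants are absolute. The letters $\ell$ and $L$ denote integer powers of $2,$ and so does $r$ when it is a summation index. We recall that the kernel of $e^{-tH}$ satisfies
\begin{gather}
\label{heat}
0\le p_t(x,y)\le(4\pi t)^{-\frac N2}e^{-\frac{|x-y|^2}{4t}}.
\end{gather}
In the two lemmas below, $\Omega$ is bounded. We set
\[
R_L=(I+L^2H)^{-1},\qquad h_L=R_L1=\int_0^\infty e^{-s}e^{-sL^2H}1\dd s,\qquad\psi_L=1-h_L\ \text{ on }\R^N.
\]
Then $h_L$ is nonincreasing in $L,$ and in $\Omega$ we have $0<h_L<1$ and $L^2\Delta\psi_L=\psi_L.$ Given $x\in\Omega,$ let $\kappa(r,L)$ be the mean value of $\psi_L$ over $B(x,r),$ and let
\[
\kappa(L)=\sum_{r\le L/8}\Big(\frac rL\Big)^\frac12\kappa(r,L)\le2.
\]

\begin{lem}
We have
\begin{align}
\label{k1}
&\kappa(d,L)\le Ce^{2d/L}\kappa(r,L),&&\text{if }r\le\min\{d,L\},\\
\label{k2}
&\int_{B(x,r)}\big(|\nabla\psi_L|^2+r^{-2}\psi_L^2\big)\le C\langle r/L\rangle^2r^{N-2}\kappa(2r,L),&&\text{if }r>0,\\
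\label{k3}
&h_r(x)^\frac32\kappa(r,L)\le C\big(h_r(x)-h_L(x)\big),&&\text{if }r\le L/8.
\end{align}
\end{lem}

\begin{proof*}
Let $\psi=\psi_L.$ Splitting the integral which defines $h_L$ at $s=t/L^2$ and using~\eqref{heat}, we get $h_L\le1-e^{-t/L^2}+e^{-t/L^2}e^{t\Delta}h_L.$ This means that $e^{t\Delta}\psi\le e^{t/L^2}\psi$ in $\R^N.$ Taking $t=d\min\{d,L\},$ we see that the mean value of $\psi$ over $B(y,d)$ is at most $Ce^{2d/L}\psi(y).$ Since $B(x,d)\subset B(y,d+|x-y|),$
\begin{gather}
\label{harn}
\kappa(d,L)\le C\langle(x-y)/d\rangle^Ne^{2(d+|x-y|)/L}\psi(y).
\end{gather}
Averaging over $y\in B(x,r)$ gives~\eqref{k1}.

Let $0\le\eta\in\Dr(\R^N).$ Testing $-\Delta h_L=L^{-2}\psi$ with $\eta h_L,$ we find
\[
\int\eta|\nabla\psi|^2=L^{-2}\int\eta h_L\psi-\frac12\int(1-h_L^2)\Delta\eta\le\int\big(L^{-2}\eta+|\Delta\eta|\big)\psi,
\]
which gives~\eqref{k2}.

By~\eqref{heat}, the kernel of $R_r$ is at most $r^{-N}G((x-y)/r),$ where the Bessel kernel $G$ satisfies $\int G(y)e^{3|y|/4}\dd y<\infty.$ So, for $r\le L/8,$ \eqref{harn} yields $R_r(\psi^{-2})(x)\le C\kappa(r,L)^{-2}.$ By H\"older's inequality and the resolvent identity,
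\[
h_r^\frac32\le(R_r\psi)\big(R_r(\psi^{-2})\big)^\frac12\quad\text{and}\quad R_r\psi=\frac{L^2}{L^2-r^2}(h_r-h_L).
\]
This proves~\eqref{k3}.
\end{proof*}

\begin{lem}
\label{lemtheta}
For $\ell\le1,$ let $\tau_\ell=\ell^{19/10}.$ There are functions $\theta_\ell\ge0$ with $\sum_{\ell\le1}\theta_\ell^2\le C$ in $\Omega$ and the following property. If $\phi$ is a linear combination of eigenfunctions of $H$ with eigenvalues in $[\ell^{-2}/4,4\ell^{-2}],$ then
\[
|e^{-\vi tH}\phi(x)|\le\theta_\ell(x)E(t),\quad\text{where}\quad\int_{-\tau_\ell}^{\tau_\ell}E(t)^2\dd t\le C\tau_\ell\,\ell^{-N}\|\phi\|_2^2.
\]
\end{lem}

\begin{proof*}
In Steps 1 and 2, we dilate $\Omega$ by the factor $1/\ell.$ The eigenvalues then lie in $[\frac14,4],$ and $\tau_\ell$ becomes $T=\ell^{-1/10}.$ We also assume that $\|\phi\|_2=1.$ Let $(q,p)=(2,4)$ if $N=4,$ and $(q,p)=(3,6)$ if $N=2.$ By~\cite{KT}, $w\longmapsto e^{\vi t\Delta}w$ is bounded from $L^2(\R^N)$ to $L^q\big(\R;L^p(\R^N)\big).$

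\step1{Comparison with the free equation.}
Let $v(t)=e^{-\vi tH}e^H\phi,$ so that $\|v(t)\|_2+\|v(t)\|_\infty\le C.$ We have $p_1(x,x')\le C(e^{-H/2}1)(x)\le Ch_1(x).$ Combining this with~\eqref{heat}, we get
\begin{gather}
\label{avg}
|e^{-\vi tH}\phi(x)|\le Ch_1(x)^\frac34I(t,x),\qquad I(t,x)=\int e^{-\frac{|x-x'|^2}{16}}|v(t,x')|\dd x'\le C.
\end{gather}
Let $2^7\le L\le T,$ $\eps=2^7/L,$ $\psi=\psi_L$ and $\chi=1-\psi^3\in H^1_0(\Omega).$ In $\Omega,$ $\Delta\chi$ equals $\varpi=-6\psi|\nabla\psi|^2-3L^{-2}\psi^3.$ If $Hw=\lambda w,$ then $w$ is bounded and
\begin{gather}
\label{helm}
(-\Delta-\lambda-\vi\eps)(\chi w)=-\vi\eps w+(\vi\eps\psi^3+\varpi)w-2\dv(w\nabla\chi)\quad\text{in }\Dr'(\R^N).
\end{gather}
No boundary term appears. Indeed, for $\vphi\in\Dr(\R^N),$ we may test the equation of $w$ with $\chi\vphi$ and that of $\chi$ with $w\vphi,$ since both belong to $H^1_0(\Omega)\cap L^\infty(\Omega).$

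Let $\cR_\lambda(|y|)$ be the convolution kernel of $(-\Delta-\lambda-\vi\eps)^{-1}=\vi\int_0^\infty e^{\vi s(\Delta+\lambda+\vi\eps)}\dd s.$ For $\lambda\in[\frac14,4]$ we have $\Im\sqrt{\lambda+\vi\eps}\ge\eps/5,$ and the classical bounds for the Hankel functions give
\[
|\cR_\lambda(r)|+|\cR_\lambda'(r)|\le C\Lambda(r),\qquad\Lambda(r)=\big(r^{1-N}+r^\frac{1-N}2\big)e^{-25r/L}.
\]
For fixed $r,$ the operators $\cR_H(r)$ and $\cR'_H(r)$ are functions of $H.$ Since $v(t)$ has its spectrum in $[\frac14,4],$ the function
\[
w_r=\Lambda(r)^{-1}\big(|\cR_H(r)v(t)|+|\cR'_H(r)v(t)|\big)
\]
is bounded in $H^1(\R^N)\cap L^\infty(\R^N),$ uniformly in $r$ and $t.$ We solve~\eqref{helm} for $\chi w$ and sum over the finitely many spectral components of $v(t).$ For almost every $x',$ we obtain
\begin{gather}
\label{rep}
|v(t,x')|\le|v_0(t,x')|+C\psi(x')^3+C\int_0^\infty\Lambda(r)\int_{\partial B(x',r)}w_r\Big(|\nabla\psi|^2+\psi^2|\nabla\psi|+\frac{\psi^3}L\Big)\dd S\dd r,
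\end{gather}
where $v_0(t)=\eps\int_0^\infty e^{-\eps s}e^{\vi s\Delta}v(t-s)\dd s.$ By Jensen's inequality,
\[
\|v_0(t)\|_{L^p(\R^N)}\le\eps^\frac1qE_0(t),\qquad E_0(t)^q=\int_{-\infty}^te^{-\frac{t-s}T}\|e^{\vi(t-s)\Delta}v(s)\|_{L^p(\R^N)}^q\dd s.
\]
The function $E_0$ does not depend on $L.$ Integrating first in $t$ and using the Strichartz estimate, we get $\int_{-T}^TE_0^q\le CT.$

\step2{The contribution of the complement of $\Omega.$}
Let $N=4.$ On a sphere $S$ of radius $r\ge1,$ the trace inequality shows that $w_r$ is bounded in $L^2(S),$ hence in $L^3(S).$ Moreover, Sobolev's inequality in dimension three gives $\|\psi\|_{L^6(S)}^2\le C\int_S(|\nabla\psi|^2+r^{-2}\psi^2).$ By H\"older's inequality,
\[
\int_Sw_r\psi^2|\nabla\psi|\le C\|\psi\|_{L^6(S)}\|\nabla\psi\|_{L^2(S)}\quad\text{and}\quad\int_Sw_r\psi^3\le Cr^\frac12\|\psi\|_{L^6(S)}^2.
\]
So the surface integral in~\eqref{rep} is at most $C\langle r/L\rangle\int_S(|\nabla\psi|^2+\langle r\rangle^{-2}\psi^2).$ This also holds for $r\le1,$ since $w_r$ is bounded. By~\eqref{k2} and \eqref{k1}, the last two terms of~\eqref{rep} contribute to $I(t,x)$ at most
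\[
C\int\frac{e^{-24|x-y|/L}}{\langle x-y\rangle^{3/2}}\Big(|\nabla\psi|^2+\frac{\psi^2}{\langle x-y\rangle^2}\Big)\dd y\le C\sum_{r\ge1}r^\frac12e^{-20r/L}\kappa(4r,L)\le CL^\frac12\kappa(L).
\]

Let $N=2.$ For $r\ge1,$ \eqref{k2} and \eqref{k1} give
\[
e_r=\int_{B(x,2r)}\big(|\nabla\psi|^2+r^{-2}\psi^2\big)\le Ce^{9r/L}\kappa(1,L).
\]
By Sobolev's inequality, $\int_{B(x,2r)}\psi^j\le Cr^2e_r^{j/2}$ for $j=3,4.$ Using only that $w_r$ is bounded, we see that the same two terms contribute at most
\[
C\sum_{r\ge1}r^{-\frac12}e^{-24r/L}\big(e_r+re_r^{3/2}\big)\le C\big(\kappa(1,L)+L^\frac12\kappa(1,L)^\frac32\big).
\]

\step3{Choice of $L.$}
We return to the original scale. Let $E$ be the function obtained by rescaling $C(1+E_0).$ It satisfies the required bound, and for $2^7\ell\le L\le\ell^{9/10},$
\[
|e^{-\vi tH}\phi(x)|\le h_\ell(x)^\frac34E(t)\times
\begin{cases}
(\ell/L)^\frac12+(L/\ell)^\frac12\kappa(L),&\text{if }N=4,\\
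(\ell/L)^\frac13+\kappa(\ell,L)+(L/\ell)^\frac12\kappa(\ell,L)^\frac32,&\text{if }N=2.
\end{cases}
\]
Let $L_\ell=L_\ell(x)$ be the smallest $L\ge8\ell$ such that
\[
\kappa(L)\ge\ell/L,\ \text{ if }N=4,\qquad\kappa(\ell,L)\ge(\ell/L)^\frac59,\ \text{ if }N=2.
\]
It exists because $\psi_L\to1$ as $L\to\infty.$ We use the above estimate with the largest $L<\min\{L_\ell,\ell^{9/10}\},$ or simply~\eqref{avg} if this $L$ is smaller than $2^7\ell.$ This gives the pointwise bound of the lemma with
\[
\theta_\ell=C\big(h_\ell^{3/4}(\ell/L_\ell)^{1/q}+\ell^{1/30}\big).
\]

\step4{Summation.}
If $N=2,$ the definition of $L_\ell$ and~\eqref{k3} give
\[
\sum_\ell h_\ell^\frac32\Big(\frac\ell{L_\ell}\Big)^\frac23\le C\sum_{j\ge3}2^{-\frac j9}\sum_\ell\big(h_\ell-h_{2^j\ell}\big)\le C.
\]
Let $N=4$ and $S_\ell=1+\sum_{L\le\ell}\kappa(L).$ By~\eqref{k3}, $\kappa(r,L)\le C\big(h_L^{-1/2}-h_r^{-1/2}\big).$ For $r=2^{-j}L,$ the sum over $L$ telescopes. Hence
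\[
S_\ell\le1+C\sum_{j\ge3}j2^{-j/2}h_\ell^{-1/2}\le Ch_\ell^{-1/2}.
\]
The minimality of $L_\ell$ implies that $S_{L_\ell}\le S_\ell+C\le CS_\ell.$ Grouping the terms according to the value $L$ of $L_\ell,$ we conclude that
\[
\sum_\ell h_\ell^\frac32\frac\ell{L_\ell}\le C\sum_LS_L^{-3}\sum_{\ell\le L\kappa(L)}\frac\ell L\le C\sum_L\frac{S_L-S_{L/2}}{S_L^3}\le C\int_1^\infty\frac{\dd s}{s^3}.
\]
The lemma is proved.
\end{proof*}

\begin{vproof}{of Theorem~\ref{thmS}.}
We first recall a standard bound. If $\vphi$ is smooth and supported in $[-4,4],$ then
\begin{gather}
\label{mult}
\|\vphi(\ell^2H)w\|_\infty\le C\ell^{-N/p}\|\vphi\|_{C^4}\|w\|_p,\qquad1\le p\le\infty.
\end{gather}
Indeed, we may take $\ell=1.$ The kernel of $\vphi(H)$ is bounded by $C\|\vphi\|_{C^0},$ by~\eqref{heat}. It also equals $\int_\R\Phi(s)\cos(s\sqrt H)p_1(\cdot,y)\dd s,$ where $|\Phi(s)|\le C\|\vphi\|_{C^4}\langle s\rangle^{-4}.$ Splitting $p_1(\cdot,y)$ along unit cubes, and using the finite speed of propagation and the Cauchy-Schwarz inequality, we get $\|\cos(s\sqrt H)p_1(\cdot,y)\|_1\le C\langle s\rangle^2.$ Hence~\eqref{mult}.

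Now write $I=\vphi_0(H)+\sum_{\ell\le1}P_\ell,$ with $P_\ell=\vphi(\ell^2H),$ where $\vphi_0$ and $\vphi$ are smooth and supported in $[-1,1]$ and $[\frac14,4],$ respectively. Let
\[
T_\ell W(t)=\frac1{2\tau_\ell}\int_{t-\tau_\ell}^{t+\tau_\ell}e^{-\vi(t-s)H}H^{-\frac N4}P_\ell W(s)\dd s.
\]
If $\Omega$ is bounded, we apply Lemma~\ref{lemtheta} to $H^{-N/4}P_\ell W(s),$ and then the Cauchy-Schwarz inequality in $\ell$ and $s.$ For any finite sum, we obtain
\[
\int_0^1\Big\|\sum_\ell T_\ell W(t)\Big\|_\infty^2\dd t\le C\sum_\ell\int_J\|P_\ell W(s)\|_2^2\dd s\le C\|W\|_{L^2(J\times\Omega)}^2.
\]
This holds for any $W\in L^2(J\times\Omega).$ It extends to unbounded sets by Fatou's Lemma, because the Dirichlet Laplacians of $\Omega\cap B(0,n)$ converge to $H$ in the strong resolvent sense.

Finally, by Duhamel's formula,
\[
P_\ell u(t)=e^{-\vi(t-s)H}P_\ell u(s)-\vi\int_s^te^{-\vi(t-s')H}P_\ell F(s')\dd s'.
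\]
Here $P_\ell u=H^{-1/2}P_\ell W$ if $N=2,$ and $P_\ell u=H^{-1}P_\ell(W-F)$ if $N=4.$ Averaging over $|s-t|\le\tau_\ell$ and using~\eqref{mult}, we get
\[
\|P_\ell u(t)-T_\ell W(t)\|_\infty\le C\tau_\ell\,(\tau_\ell/\ell^2)^4\ell^{-\frac43}F_0=C\ell^\frac16F_0.
\]
These errors are summable, and $\|\vphi_0(H)u\|_\infty\le C\|u\|_2.$ The theorem follows.
\end{vproof}

\section{On almost holomorphic functions}
\label{holo}

In this section, $0\le m<1,$ $\beta\in(-1,1)$ and $q>2$ are fixed, and the constants may depend on them. We set $b=1+\vi\beta$ and $\Theta(z)=|z|^{\vi\beta-1}z$ for $z\neq0.$ Let $\Pi_\pm$ be the projections on the positive and negative frequencies in $L^2(\R).$ For $z\in H^1(\R),$ let
\[
\cD_\beta(z)=\liminf_{h\searrow0}\frac1{h^2}\int_\R|z(t)z(t+h)|^\frac{m+1}2\big|\Theta(z(t+h))-\Theta(z(t))\big|^2\dd t.
\]

\begin{prop}
\label{propH}
For any $z\in H^1(\R)$ supported in $[0,1]$ and any $K>0,$
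\[
\int_\R|z'|^2\le C\Big(K^{1-m}\cD_\beta(z)+\int_{\{|z|>K\}}|z'|^2+\|\Pi_-z'\|_{L^q(\R)}^2\Big).
\]
\end{prop}

\noindent
We fix $q_1\in(2,q)$ and $s<2$ with $s>\max\{q_1',\frac{3+m}2\}.$ To $z$ and $K$ we associate
\[
p=\Pi_-z',\qquad\sigma=\frac{\Im(b\,\ovl zz')}{|z|},\qquad G=
\begin{cases}
(K/|z|)^\frac{1-m}2|\sigma|,&\text{if }|z|\le K,\\
|z'|,&\text{if }|z|>K,
\end{cases}
\]
with $\sigma=G=0$ where $z=0.$ Where $z\neq0,$ we have $|\Theta(z)'|=|\sigma|/|z|.$ So, by Fatou's Lemma,
\begin{gather}
\label{G}
\int_\R G^2\le K^{1-m}\cD_\beta(z)+\int_{\{|z|>K\}}|z'|^2.
\end{gather}

We need some potential theory in $\C_+=\{\zeta=t+\vi y;\ y>0\}.$ Let $D_R=\{\zeta\in\C_+;\ |\zeta|<R\}$ and $\partial=\frac12(\partial_t-\vi\partial_y).$ We say that a real function $\psi\in C(\ovl{\C_+})\cap C^\infty(\C_+)$ is \emph{admissible} if $\Delta\psi\in L^1(D_R)$ for any $R,$ and if $y\longmapsto\nabla\psi(\cdot,y)$ extends continuously from $[0,\infty)$ to $L^1_{\rm loc}(\R).$ We then set $\cB\psi=\beta\psi_t-\psi_y=\Im(2b\,\partial\psi)$ on $\R,$ and we define a measure on $\ovl{\C_+}$ by
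\[
\mu_\psi=\Delta\psi\dd t\dd y-\cB\psi\dd t.
\]
For a real $\chi\in\Dr(\C),$ we have
\begin{gather}
\label{green}
\int\chi\dd\mu_\psi=-\iint_{\C_+}\nabla\chi\cdot\nabla\psi+\beta\int_\R\psi\chi_t=\iint_{\C_+}\psi\Delta\chi+\int_\R\psi(\beta\chi_t+\chi_y),\\
\label{prod}
\mu_{\chi\psi}=\chi\mu_\psi+(2\nabla\chi\cdot\nabla\psi+\psi\Delta\chi)\dd t\dd y-\psi\,\cB\chi\dd t.
\end{gather}

\begin{lem}
If $\psi$ is admissible with compact support, then for $\zeta\in\C_+$ and $\lambda>0,$
\begin{gather}
\label{P1}
2b\,\partial\psi(\zeta)=\frac1{2\pi}\int\Big(\frac b{\zeta-\xi}+\frac{\ovl b}{\zeta-\ovl\xi}\Big)\dd\mu_\psi(\xi),\\
\label{P2}
\psi(\zeta)=\int\cN(\zeta,\xi)\dd\mu_\psi(\xi),\quad\cN(\zeta,\xi)=\frac1{2\pi}\log\Big|\frac{\zeta-\xi}{\zeta-\ovl\xi}\Big|+\Re\frac{\log(\zeta-\ovl\xi)}{\pi b}\ge\frac{\log|\zeta-\xi|}{\pi|b|^2}-1,\\
\label{P3}
\big|\{t\in\R;\ |\psi_t(t)|>\lambda\}\big|\le C\lambda^{-1}|\mu_\psi|(\ovl{\C_+}).
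\end{gather}
\end{lem}

\begin{proof*}
Write the Cauchy-Pompeiu formula for $2b\,\partial\psi$ in $\C_+,$ at $\zeta$ and at $\ovl\zeta.$ Adding the first identity to the conjugate of the second gives~\eqref{P1}. By~\eqref{green}, $\mu_\psi$ has total mass zero. So the two sides of the identity in~\eqref{P2} vanish at infinity, and they have the same gradient. The lower bound comes from $|\zeta-\ovl\xi|\ge|\zeta-\xi|$ and $|b|^2<2.$ The first term of $\cN$ is the Green function of $\C_+$ and does not contribute to the boundary values. Therefore $\psi_t$ is, on $\R,$ a linear combination of the Poisson balayage of $\mu_\psi$ and of its Hilbert transform. Then~\eqref{P3} is Kolmogorov's inequality.
\end{proof*}

\begin{lem}
\label{lemL}
Let $v\not\equiv0$ be holomorphic in $\C_+$ and locally H\"older continuous of exponent $1/s'$ in $\ovl{\C_+},$ with $|v(\zeta)|\le C\langle\zeta\rangle.$ Assume that $v_{|\R}\in W^{1,s}_{\rm loc}(\R)$ and that $\Im(b\,\ovl vv')=0$ almost everywhere on $\R.$ Then
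\[
v(\zeta)=c\prod_j(\zeta-t_j)^{\alpha_j\ovl b},
\]
where $c\in\C,$ the product is finite or empty, $t_j\in\R,$ $\alpha_j>0$ and $\sum\alpha_j\le1.$
\end{lem}

\begin{proof*}
Near any compact part of $\R,$ $v$ is the sum of a smooth function and of the Poisson integral of a function of $W^{1,s}(\R).$ Hence $\psi_\eps=\frac12\log(|v|^2+\eps^2)$ is admissible. It is subharmonic and $\cB\psi_\eps=0,$ so $\mu_\eps=\mu_{\psi_\eps}\ge0.$

The function $l(\zeta)=\log|\zeta|-\beta\arg\zeta$ is harmonic, with $|\nabla l|=|b|/|\zeta|,$ and $\beta l_t+l_y=0$ on $\R\setminus\{0\}.$ Taking functions of $l$ as test functions in~\eqref{green}, we get for almost every $\lambda,$
\[
\mu_\eps(\{l<\lambda\})=|b|^2\frac{\mathrm d}{\mathrm d\lambda}\int_0^\pi\psi_\eps\big(e^{\lambda+\beta\vth+\vi\vth}\big)\dd\vth.
\]
The integral is at most $\pi\lambda+C$ for $\lambda>0.$ Thus $\mu_\eps(\ovl{\C_+})\le\pi|b|^2.$

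We apply~\eqref{P1} to $\chi(\cdot/R)\psi_\eps,$ where $\chi=1$ near $0.$ After one integration by parts, the terms of~\eqref{prod} which contain derivatives of $\chi$ contribute $O(R^{-1}\log R).$ So~\eqref{P1} holds for $\psi_\eps.$ Let $\mu$ be a vague limit of $\mu_\eps$ as $\eps\to0.$ It is carried by the zeros of $v.$ A zero in $\C_+$ would be an atom of mass at least $2\pi>\pi|b|^2,$ so there is none. Therefore,
\[
\frac{v'(\zeta)}{v(\zeta)}=\frac1{\pi b}\int_\R\frac{\dd\mu(t)}{\zeta-t}.
\]
If $v(t_0)=0,$ then $y\,\partial_y\log|v(t_0+\vi y)|$ tends to $\alpha=\mu(\{t_0\})/(\pi|b|^2)$ as $y\to0.$ The H\"older continuity forces $\alpha\ge1/s'.$ So $\mu$ is a finite sum of atoms, and the result follows by integration.
\end{proof*}

\begin{lem}
\label{lemloc}
There is $C_0$ such that, for any $B\ge1,$ the following holds for some $\delta>0.$ Let $K>0$ and $z\in H^1(\R)$ with $\cD_\beta(z)<\infty.$ Assume that for any $R\ge1,$
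\[
\int_{-R}^R|z'|^s\le2R,\qquad\int_{-R}^RG^s\le2R\delta^s,\qquad\int_{-R}^R|p|^{q_1}\le2R\delta^{q_1}.
\]
Then $\big|\{t\in(-1,1);\ |z'(t)|>B\}\big|\le C_0B^{-s'}.$
\end{lem}

\begin{proof*}
Let $(z_n,K_n)$ satisfy the hypotheses with $\delta_n\to0.$ It suffices to find a subsequence along which the measure in the conclusion has upper limit at most $CB^{-s'},$ with $C$ independent of $B$ and of the sequence.

\step1{The limit.}
We extend $z_n$ and $p_n$ to $\C_+$ by their Poisson integrals, so that $\ovl\partial z_n=p_n.$ The part of $z_n'$ outside $(-2R,2R)$ has a bounded Poisson integral in $D_R,$ and similarly for $p_n/\delta_n.$ It follows from H\"older's and Young's inequalities that $|\nabla z_n|\le C(R/y)^{1/s}$ in $D_R,$ and that $p_n\to0$ in $L^r(D_R)$ for any $r<2q_1.$ In particular,
\[
|z_n(\zeta)-z_n(\xi)|\le CR^\frac1s|\zeta-\xi|^\frac1{s'}\quad\text{in }\ovl{D_R},\ R\ge1.
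\]
We may assume that $z_n(0)\ge0.$ Since $|\sigma_n|\le|b|G_n,$ we have $\sigma_n\to0$ in $L^s_{\rm loc}(\R).$ Up to a subsequence, one of the two cases below occurs. In both, $v$ is holomorphic with at most linear growth, and $z_n'\rightharpoonup v'$ in $L^s_{\rm loc}(\R).$
\begin{enumerate}
\item[(i)] $z_n(0)\to\infty$ and $z_n-z_n(0)\to v$ locally uniformly in $\ovl{\C_+}.$ Then $\Im(bv')=0$ on $\R.$ By reflection and Liouville's Theorem, $v'$ is constant.
\item[(ii)] $z_n\to v$ locally uniformly in $\ovl{\C_+}.$ Then $\Im(b\,\ovl vv')=0$ on $\R.$ So $v\equiv0,$ or $v$ is given by Lemma~\ref{lemL}.
\end{enumerate}

\step2{In case (ii), every exponent $\alpha_j$ is at least $1/s.$}
Suppose that $\alpha=\alpha_j<1/s.$ To simplify the notation, let $t_j=0.$ We have $\liminf K_n>0,$ since otherwise $v'=0$ on $\{t\in\R;\ v(t)\neq0\}.$ Hence $|\sigma_n|\le CG_n|z_n|^{(1-m)/2}.$ In this step, the constants may depend on the sequence.

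Fix $\alpha_1\in(\alpha,1/s),$ and $\rho\le\frac12$ such that $0$ is the only zero of $v$ in $\ovl{D_\rho}.$ Let $0\le\chi\le1$ be smooth, supported in $\{|\zeta|<\rho\}$ and equal to $1$ on $\{|\zeta|\le\rho/2\}.$ For $\eps>0,$ set
\[
\psi=\tfrac12\log(|z_n|^2+\eps^2),\qquad X_n(\eps)=\|e^{-\psi}\|_{L^s(-\rho,\rho)}+\|e^{-\psi}\|_{L^{2s}(D_\rho)}.
\]
By~\eqref{green}, $\int\chi\dd\mu_\psi$ only involves the values of $\psi$ on the support of $\nabla\chi.$ As $(n,\eps)\to(\infty,0),$ it therefore tends to $\int\chi\dd\mu=\pi|b|^2\alpha,$ where $\mu$ is the measure in the proof of Lemma~\ref{lemL}. We fix $\eps_0$ such that $\int\chi\dd\mu_\psi\le\pi|b|^2\frac{\alpha+\alpha_1}2$ for $\eps\le\eps_0$ and large $n.$

Since $z_n$ is harmonic, a direct computation gives
\[
\Delta\psi=2\eps^2e^{-4\psi}\big(|\partial z_n|^2-|p_n|^2\big)+4\Re\partial\big(e^{-2\psi}\,\ovl{z_n}\,p_n\big).
\]
Thus $\mu_\psi=\mu^++(\dv Z+Z_0)\dd t\dd y-\cB\psi\dd t,$ where $\mu^+\ge0$ and
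\[
|Z|\le2|p_n|e^{-\psi},\qquad|Z_0|\le2|p_n|^2e^{-2\psi},\qquad|\cB\psi|\le CG_ne^{-\frac{1+m}2\psi}+3|p_n|e^{-\psi}.
\]
Let $A>0,$ and consider only those $\eps\le\eps_0$ for which $X_n(\eps)\le A.$ Recall that $\frac1{q_1}+\frac1s<1$ and $\frac{3+m}{2s}<1.$ By H\"older's inequality, there is $r>1$ such that, as $n\to\infty$ and uniformly in such $\eps,$
\[
\|Z\|_{L^{2r}(D_\rho)}+\|Z_0\|_{L^r(D_\rho)}+\|Z\|_{L^r(-\rho,\rho)}+\|\cB\psi\|_{L^r(-\rho,\rho)}\longrightarrow0.
\]
We integrate $\dv Z$ by parts and use $|\nabla_\xi\cN|\le C/|\zeta-\xi|.$ It follows that $\int\chi\dd(\mu_\psi-\mu^+)$ and $\int\cN(\zeta,\cdot)\chi\dd(\mu_\psi-\mu^+)$ tend to $0,$ uniformly for $\zeta\in D_\rho.$ So for $n\ge n(A),$ the measure $\chi\mu^+$ has mass at most $\pi|b|^2\alpha_1.$ Moreover, \eqref{prod} and \eqref{P2} give
\[
\psi(\zeta)\ge\frac1{\pi|b|^2}\int\log|\zeta-\xi|\,\chi(\xi)\dd\mu^+(\xi)-C\quad\text{in }D_{\rho/4},
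\]
with $C$ independent of $A.$ By Jensen's inequality, $e^{-\psi(\zeta)}\le C\int|\zeta-\xi|^{-\alpha_1}\dd\nu(\xi)$ in $D_{\rho/4},$ for some probability measure $\nu.$ Since $\alpha_1s<1,$ this bounds $e^{-\psi}$ in $L^{2s}(D_{\rho/4}),$ and in $L^s$ of every horizontal segment of $D_{\rho/4}.$ In the rest of $D_\rho,$ $|z_n|$ is bounded from below. We have thus found $X_0,$ independent of $A,$ such that
\[
X_n(\eps)\le A\implies X_n(\eps)\le X_0,\qquad\text{for }n\ge n(A)\text{ and }\eps\le\eps_0.
\]
We choose $A\ge2X_0$ with $A\ge\sup_nX_n(\eps_0).$ Since $X_n(\eps/2)\le2X_n(\eps),$ an induction gives $X_n(2^{-j}\eps_0)\le X_0$ for all $j.$ Hence $\|1/z_n\|_{L^s(-\rho,\rho)}\le X_0$ for large $n.$

Now $s>m+1$ and $\cD_\beta(z_n)<\infty.$ By H\"older's inequality, a sequence of difference quotients of $\Theta(z_n)$ is bounded in $L^r_{\rm loc}(-\rho,\rho),$ for some $r>1.$ So $\Theta(z_n)\in W^{1,1}_{\rm loc}(-\rho,\rho),$ and its total variation is
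\[
\int_{-\rho}^\rho\frac{|\sigma_n|}{|z_n|}\le C\int_{-\rho}^\rho G_n|z_n|^{-\frac{1+m}2}\xrightarrow[n\to\infty]{}0.
\]
Therefore $\Theta(v)$ takes the same value on both sides of $0.$ But its argument $\Im(b\log v)$ has a jump of size $\pi\alpha|b|^2\in(0,2\pi)$ at $0.$ This is a contradiction.

\step3{Conclusion.}
Since $1/s>\frac12,$ the product in Lemma~\ref{lemL} has at most one factor. We also have $\int_{-1}^1|v'|\le2.$ So in all cases there is $t_0\in\R$ such that $|v'(t)|\le C\big(1+|t-t_0|^{-1/s'}\big)$ on $(-1,1),$ with $C$ independent of the sequence.

Let $\psi_n=(|z_n|^2+\eps_n^2)^\frac12-z_n(0),$ where $\eps_n\to0$ so fast that $\partial_t\psi_n-|z_n|'\to0$ in $L^1(-1,1).$ Then $\psi_n\to\psi$ locally uniformly, where $\psi=\Re v$ in case (i) and $\psi=|v|-v(0)$ in case (ii). The function $\psi$ is admissible and $\cB\psi=0.$ We have $|\cB\psi_n|\le|\sigma_n|+3|p_n|\to0$ in $L^1_{\rm loc}(\R),$ and $\nabla\psi_n\to\nabla\psi$ in $L^1(D_R)$ by dominated convergence.

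Let $0\le\chi\in\Dr(\C)$ be equal to $1$ on $D_2.$ By~\eqref{green}, $\iint\chi\Delta\psi_n\to\iint\chi\Delta\psi.$ By convexity, $\Delta\psi_n\ge0.$ In addition, either $\Delta\psi=0,$ or $v$ has no zero in $\C_+$ and $\Delta\psi_n\to\Delta\psi$ pointwise. By Scheff\'e's Lemma, $\chi\Delta\psi_n\to\chi\Delta\psi$ in $L^1(\C_+).$ So $\mu_{\chi(\psi_n-\psi)}\to0$ in total variation. By~\eqref{P3}, $|z_n|'\to\psi_t$ in measure on $(-1,1).$

Finally, $|z_n'|\le|\sigma_n|+2\big||z_n|'\big|$ and $|\psi_t|\le|v'|.$ Thus, in $(-1,1),$
\[
\limsup_{n\to\infty}\big|\{|z_n'|>B\}\big|\le\big|\{|v'|\ge B/3\}\big|\le CB^{-s'},
\]
as required.
\end{proof*}

\begin{vproof}{of Proposition~\ref{propH}.}
We may assume that $\cD_\beta(z)<\infty.$ Let $M_rw=(M|w|^r)^{1/r},$ where $M$ is the uncentered maximal operator, and let $\mathcal G=M_sG+M_{q_1}p.$ Let $B\ge1,$ let $\delta$ be given by Lemma~\ref{lemloc}, and let $\lambda>0.$

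Consider a component $I=(t_0-r,t_0+r)$ of the open set $\{M_sz'>\lambda\}.$ At its endpoints, $M_sz'\le\lambda.$ If $I$ contains a point where $\mathcal G\le\delta\lambda,$ then Lemma~\ref{lemloc} applies to $z(t_0+r\,\cdot)/(\lambda r)$ and $K/(\lambda r).$ Summing over the components, we get
\[
\big|\{|z'|>B\lambda\}\big|\le C_0B^{-s'}\big|\{M_sz'>\lambda\}\big|+\big|\{t\in(0,1);\ \mathcal G(t)>\delta\lambda\}\big|.
\]
We multiply by $\lambda$ and integrate. Since $s<2$ and $q_1<q,$ the maximal theorem gives
\[
\|z'\|_{L^2(\R)}^2\le CB^{2-s'}\|z'\|_{L^2(\R)}^2+CB^2\delta^{-2}\big(\|G\|_{L^2(\R)}^2+\|p\|_{L^q(\R)}^2\big).
\]
As $s'>2,$ the first term is absorbed when $B$ is large. We conclude by~\eqref{G}.
\end{vproof}

\section{Proofs of the finite time extinction theorems}
\label{proofext}

From now on, $\beta=\frac{(1-m)\Re(a)}{2\Im(a)}.$ The condition $a\in C(m)$ gives $\beta^2\le m<1.$ We begin with a strict form of the inequality of Liskevich and Perel$'$muter~\cite{LP}.

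\begin{lem}
\label{lemd}
Let $a\in C(m),$ $z_1,z_2\in\C\setminus\{0\}$ and $d=\Re\big(-\vi a(g(z_1)-g(z_2))(\ovl{z_1-z_2})\big).$ Then
\[
d\ge c|z_1z_2|^\frac{m+1}2|\Theta(z_1)-\Theta(z_2)|^2,\quad\text{and}\quad d\ge c\frac{|z_1-z_2|^4}{(|z_1|+|z_2|)^{3-m}}\ \text{ if }m>0.
\]
\end{lem}

\begin{proof*}
Write $z_1/z_2=e^{l+\vi\vth}$ with $|\vth|\le\pi.$ Then $d=2\Im(a)|z_1z_2|^\frac{m+1}2\Gamma,$ where
\[
\Gamma=\cosh\tfrac{(1+m)l}2-\cosh\tfrac{(1-m)l}2\cos\vth+\tfrac{2\beta}{1-m}\sinh\tfrac{(1-m)l}2\sin\vth.
\]
If $m=0,$ then $\Gamma\ge1-\cos\vth$ and we are done. Let $m>0.$ By the Cauchy-Schwarz inequality and $\beta^2\le m,$
\[
\Gamma\ge\sqrt{1+\sinh^2\tfrac{(1+m)l}2}-\sqrt{1+\big(\tfrac{1+m}{1-m}\big)^2\sinh^2\tfrac{(1-m)l}2}\ge c\min\{l^4,1\}e^\frac{(1+m)|l|}2.
\]
In particular, $\Gamma$ vanishes only at $l=\vth=0.$ Near this point,
\[
2\Gamma=(\vth+\beta l)^2+(m-\beta^2)l^2+O(l^4+\vth^4).
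\]
Combining the two estimates, we get $\Gamma\ge c\min\{(\vth+\beta l)^2+l^4,1\}e^{(1+m)|l|/2}.$ Both inequalities follow.
\end{proof*}

\noindent
We shall also use two known facts. For $0<\nu<1$ and $\eps>0,$ let $g_\eps^\nu(u)=(|u|^2+\eps)^\frac{\nu-1}2u$ and $\vth_\nu=\arctan\frac{1-\nu}{2\sqrt\nu}.$ The infinitesimal form of~\cite[Lemma~5.6]{BD22} is
\begin{gather}
\label{sector}
\big|\arg\big(\nabla u\cdot\nabla\ovl{g_\eps^\nu(u)}\big)\big|\le\vth_\nu.
\end{gather}
The second fact is the Gagliardo-Nirenberg inequality, for $u\in H^1_0(\Omega)\cap L^{m+1}(\Omega),$
\begin{gather}
\label{GN}
\|u\|_2^\frac{(N+2)-m(N-2)}2\le C\|u\|_{m+1}^{m+1}\|\nabla u\|_2^\frac{N(1-m)}2.
\end{gather}

\begin{vproof}{of Theorem~\ref{thm4}.}
The constants depend only on $m,$ $a,$ $\omega$ and $M.$ For almost every $t,$ the equation may be tested with any element of $H^1_0(\Omega)\cap L^{m+1}(\Omega).$

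\step1{Energy estimates for $t\ge T_0.$}
Let $\delta_hu(t)=u(t+h)-u(t)$ and $d_h=\Re\big(-\vi a\,\delta_hg(u)\,\ovl{\delta_hu}\big)\ge0.$ For $s\le t,$
\begin{gather}
\label{diff}
\frac12\|\delta_hu(t)\|_2^2+\int_s^t\!\!\int_\Omega d_h=\frac12\|\delta_hu(s)\|_2^2+\Im\int_s^t\!\!\int_\Omega\delta_hf\,\ovl{\delta_hu}.
\end{gather}
Hence $\|u_t(t)\|_2$ has a right continuous representative $Y(t)$ such that
\begin{gather}
\label{Y}
Y(t)\le Y(s)+\int_s^t\|f_t\|_2,\qquad s\le t.
\end{gather}
In particular, $\cY<\infty.$ By Sobolev's inequality,
\begin{gather}
\label{V}
\int_\Omega V|u|^2\le\frac12\|\nabla u\|_2^2+Cc_V\|u\|_2^2.
\end{gather}
Testing~\eqref{nls} with $\vi u$ and with $u,$ we get
\[
\omega\|u\|_{m+1}^{m+1}\le-\frac12\frac{\mathrm d}{\mathrm dt}\|u\|_2^2\le Y\|u\|_2,\qquad\|\nabla u\|_2^2\le C\big(Y+c_V\|u\|_2\big)\|u\|_2.
\]
By~\eqref{GN}, $\|u\|_2^2\le C\|u\|_{m+1}^{m+1}(Y+c_V\|u\|_2)^{1-m},$ and so $\|u\|_2\le CY(Y+c_V\|u\|_2)^{1-m}.$ This gives first $c_V\|u\|_2\le CMY,$ and then
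\begin{gather}
\label{en}
\|u\|_2\le CY^{2-m},\qquad\|\nabla u\|_2^2+\|u\|_{m+1}^{m+1}\le CY\|u\|_2,\qquad Y^{1-m}\frac{\mathrm d}{\mathrm dt}\|u\|_2^2\le-c\|u\|_2^2.
\end{gather}
These hold almost everywhere. The first one holds for any $t\ge T_0,$ by right continuity.

\step2{Reduction to a decay estimate for $Y.$}
We claim that there is an integer $n=n(m,a,\omega,M)$ such that for any $t\ge T_0,$
\begin{gather}
\label{claim}
Y(t')\le\Big(1-\frac1n\Big)Y(t)+2\int_t^{t'}\|f_t\|_2,\quad\text{where}\quad t'=t+nY(t)^{1-m}.
\end{gather}
Assume this, and let $t_0=T_0$ and $t_{j+1}=t_j'.$ If $m>0,$ then $Y(t_j)\le(1-\frac1n)^j\cY.$ If $m=0,$ summing~\eqref{claim} gives $\sum Y(t_j)\le2n\cY.$ In both cases $Y(t_j)\to0,$ and $t_j$ converges to some $T_\star\le T_0+C\cY^{1-m}.$ By~\eqref{en}, $u(T_\star)=0.$ The theorem follows, since the mass is nonincreasing.

Suppose that the claim is false. Then for each $n\ge5$ there are an open set, data and a solution, with the same $m,$ $a,$ $\omega$ and $M,$ for which~\eqref{claim} fails at some time $t_\ast.$ Let $Z=Y(t_\ast)>0.$ We replace $u$ with
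\begin{gather}
\label{scal}
Z^{-1}u\big(t_\ast+Z^{1-m}t,Z^\frac{1-m}2x\big).
\end{gather}
This function solves an equation of the same form, with the same $a$ and $\omega,$ with $c_V\le M$ and with $Y(0)=1.$ The inequality~\eqref{claim} is invariant under this scaling. Its failure and~\eqref{Y} imply that $\int_0^n\|f_t\|_2\le1/n$ and that $|Y-1|\le2/n$ on $[0,n].$ By~\eqref{en}, $\|u(t)\|_2\le Ce^{-ct}$ on $[0,n].$

We translate $[n-5,n]$ to $[-2,3],$ and we omit the index $n$ on $u,$ $\Omega,$ $V$ and $f.$ As $n\to\infty,$
\begin{gather}
\label{seq}
\|u_t\|_2\to1\quad\text{and}\quad\|u\|_{H^1_0(\Omega)}+\|u\|_{m+1}\to0,\quad\text{in }L^\infty(-2,3).
\end{gather}
Moreover, \eqref{diff} gives
\begin{gather}
\label{diss}
\sup_{0<h\le1}\frac1{h^2}\int_{-1}^2\!\int_\Omega d_h\le C,\qquad\limsup_{h\searrow0}\frac1{h^2}\int_{-1}^2\!\int_\Omega d_h\le\frac Cn.
\end{gather}
Fix a real $\eta_0\in\Dr((0,1))\setminus\{0\}$ with $|\eta_0|\le1.$ Let $\eta=\eta_0^2$ and $z=\eta(t)u.$ By~\eqref{seq}, $\|z_t\|_{L^2(\R\times\Omega)}$ tends to $\|\eta\|_{L^2(\R)}>0.$ We shall contradict this by means of Proposition~\ref{propH}.

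\step3{For any $K>0,$ $\iint_{\{|z|>K\}}|z_t|^2\le CK^{-2}.$}
Let $F=f-Vu-ag(u).$ We have $|f|\le\Im(a),$ $|g(u)|\le1+|u|$ and $\|Vu\|_2\le C.$ So $F(t)$ is bounded in $L^2+L^\infty.$ By~\eqref{heat}, $u=(I+H)^{-1}(u+\vi u_t-F)$ is then bounded in $L^{12}+L^\infty.$ It follows that $F(t)$ is bounded in $L^3+L^\infty.$ By Theorem~\ref{thmS}, the set of $t\in(0,1)$ for which $\|u(t)\|_\infty>K$ has measure at most $CK^{-2}.$ We conclude by~\eqref{seq}.

\step4{Integrability for small exponents.}
We use a rotation, as in~\cite{B}. Multiply~\eqref{nls} by $e^{-\vi\vth_\nu}\ovl{g_\eps^\nu(u)},$ integrate over $\Omega$ and take the imaginary part. By~\eqref{sector}, the term coming from $\Delta u$ is nonnegative. If $0<m<\nu,$ then $\Im(e^{-\vi\vth_\nu}a)>0,$ because $\vth_\nu<\vth_m\le\arg a<\pi.$ If $m=0$ and $\nu$ is close to $1,$ then $\Im(e^{-\vi\vth_\nu}a)-|f|\ge\omega/2.$ In both cases, letting $\eps\to0,$ we get
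\[
\int_\Omega|u|^{m+\nu}\le C(\nu)\|\vi u_t+Vu\|_2\Big(\int_\Omega|u|^{2\nu}\Big)^\frac12.
\]
If $m=0,$ this bounds $\int_\Omega|u|^\nu$ on $(-2,3)$ for some $\nu<1.$ If $m>0,$ it allows us to pass from an exponent $r\in(2m,2)$ to $m+r/2.$ Starting from $r=m+1,$ we find that $\int_\Omega|u|^r\le C(r)$ for any $r\in(2m,2].$

\step5{There is $q>2$ such that $\int_\Omega\|\Pi_+z_t(\cdot,x)\|_{L^q(\R)}^2\dd x\to0.$}
Let $\lambda\ge1$ and $Q=\vphi(-\vi\partial_t/\lambda),$ where $\vphi$ is the real function supported in $[\frac14,4]$ of a dyadic partition of unity. In this step, the norms and the real scalar product are taken on $\R\times\Omega.$ We have
\[
-\vi z_t-\Delta z-Vz=a\eta g(u)-\eta f-\vi\eta'u.
\]
We apply $Q$ and test with $Qz.$ By~\eqref{V}, for $\lambda\ge C,$
\begin{gather}
\label{ell}
\frac\lambda8\|Qz\|_{L^2}^2\le\big(Q(a\eta g(u)-\eta f-\vi\eta'u),Qz\big).
\end{gather}
Let us show that the right hand side is $O(\lambda^{-1-\delta}),$ for some $\delta\in(0,\frac12].$ Recall that $Q$ is a convolution in time at the scale $1/\lambda,$ whose kernel has vanishing moments.

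First, $\|Qz\|_{L^2}+\|Q(\eta'u)\|_{L^2}\le C/\lambda,$ which handles the last term. The source is present only if $m=0.$ The function $Q\big(\eta(f-f(0))\big)$ is $O(1)$ in $L^\infty(\R;L^2(\Omega))$ and $O(1/\lambda)$ in $L^1(\R;L^2(\Omega)),$ hence $O(\lambda^{-1/2})$ in $L^2.$ Also, $|(f(0)Q\eta,Qz)|\le C\lambda^{-2}\|z\|_{L^1}.$ So the source contributes $O(\lambda^{-3/2}).$ It remains to estimate the damping term.

\emph{The case $m>0.$} Let $\theta_1=\frac{m-\delta}2,$ $\theta_2=\frac{1-m}2+\delta$ and $\theta_3=\frac{1-\delta}2,$ whose sum is $1.$ By Lemma~\ref{lemd},
\[
|\delta_hu|^{m+1}\le Cd_h^{\theta_1}|\delta_hu|^{2\theta_2}\big(|u|+|u(\cdot+h)|\big)^{r\theta_3},\qquad r=(3-m)\frac{m-\delta}{1-\delta}.
\]
For small $\delta,$ we have $r\in(2m,2).$ H\"older's inequality, \eqref{seq}, \eqref{diss} and Step~4 give $\int_{-1}^2\int_\Omega|\delta_hu|^{m+1}\le Ch^{1+\delta}$ for $0<h\le1.$ Since $|\delta_hg(u)|\le3|\delta_hu|^m,$ we deduce that
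\[
\iint|Qz|^{m+1}+\iint|Q(\eta g(u))|^\frac{m+1}m\le C\lambda^{-1-\delta}.
\]
The desired bound follows from H\"older's inequality.

\emph{The case $m=0.$} Let $U=g(u),$ and write $Q^2w(t)=\int\Phi(h)w(t+h)\dd h.$ The function $\Re\Phi$ is even. Since $a=\vi\Im(a),$ the damping term equals $-\Im(a)\Im\int\Phi(h)\big(\cC_0(h)+\cC_1(h)\big)\dd h,$ where
\[
\cC_0(h)=\iint\eta(t)\eta(t+h)|u|,\qquad\cC_1(h)=\iint\eta(t)\eta(t+h)\,\delta_hU\,\ovl u.
\]
Both functions vanish for $|h|\ge1.$ As $\cC_0''$ is bounded, $\cC_0$ contributes $O(\lambda^{-2}).$ Next, $d_h/\Im(a)$ is the sum of the two terms
\[
-\Re(\delta_hU\,\ovl u)\ge\tfrac12|u||\delta_hU|^2\quad\text{and}\quad\Re\big(\delta_hU\,\ovl{u(\cdot+h)}\big)\ge\tfrac12|u(\cdot+h)||\delta_hU|^2.
\]
So $|\Re\cC_1(h)|\le Ch^2$ by~\eqref{diss}, and $|\delta_hU||\delta_hu|\le C(d_h|\delta_hu|)^\frac12.$ Interpolating between Step~4 and $\|\delta_hu(t)\|_2\le Ch,$ we get $\|\delta_hu(t)\|_1\le Ch^{2\delta}$ for some $\delta>0.$ Therefore, for $0<h\le1,$
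\[
|\cC_1(h)+\cC_1(-h)|=\Big|\iint\eta(t)\eta(t+h)\,\delta_hU\,\ovl{\delta_hu}\Big|\le Ch^{1+\delta}.
\]
It follows that
\[
\Im\int\Phi\,\cC_1=\int\Im\Phi\Re\cC_1+\frac12\int\Re\Phi(h)\Im\big(\cC_1(h)+\cC_1(-h)\big)\dd h=O(\lambda^{-1-\delta}).
\]

In both cases, \eqref{ell} gives $\|Qz\|_{L^2}^2\le C\lambda^{-2-\delta}.$ Thus $\Pi_+z$ is bounded in $H^{1+\delta/3}(\R;L^2(\Omega)).$ By~\eqref{seq}, $z\to0$ in $L^2.$ By interpolation, $\Pi_+z_t\to0$ in $H^{\delta/4}(\R;L^2(\Omega))=L^2(\Omega;H^{\delta/4}(\R)).$ Step~5 follows from the Sobolev embedding in time.

\step6{Conclusion.}
We have $\Theta(z)=\eta^{\vi\beta}\Theta(u).$ For $\eta_1,\eta_2>0,$ we also have $\sqrt{\eta_1\eta_2}\,|\log\eta_1-\log\eta_2|^2\le4|\sqrt{\eta_1}-\sqrt{\eta_2}|^2.$ So Lemma~\ref{lemd}, Fatou's Lemma, \eqref{diss} and \eqref{seq} give
\[
\int_\Omega\cD_\beta\big(z(\cdot,x)\big)\dd x\le\frac Cn+C\int_{-1}^2\|u\|_{m+1}^{m+1}\dd t\longrightarrow0.
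\]
Note that $\cD_{-\beta}(\ovl z)=\cD_\beta(z)$ and $\Pi_-\ovl{z_t}=\ovl{\Pi_+z_t}.$ For almost every $x,$ we apply Proposition~\ref{propH}, with $-\beta$ in place of $\beta,$ to $\ovl{z(\cdot,x)}.$ Then we integrate over $\Omega.$ By Steps~3 and 5,
\[
\|\eta\|_{L^2(\R)}^2=\lim_{n\to\infty}\iint|z_t|^2\le CK^{-2},
\]
for any $K>0.$ This is impossible. Hence~\eqref{claim} holds, and the theorem is proved.
\end{vproof}

\begin{vproof}{of Theorem~\ref{thm2}.}
By~\cite[Theorem~2.7]{BD22}, $u(T_0)\in H^1_0(\Omega).$ After a translation in time and a multiplication by $e^{-\vi Vt},$ we may assume that $T_0=0,$ $f=0$ and $V=0.$ Since the flow is a contraction in $L^2(\Omega),$ we may also assume by density that $u_0\in\Dr(\Omega).$ Then $u$ is an $H^2$-solution, and
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|\nabla u\|_2^2=-\lim_{\eps\searrow0}\Re\Big(-\vi a\int_\Omega\nabla g_\eps^m(u)\cdot\nabla\ovl u\Big)\le-c\|u\|_\infty^{m-1}\|\nabla u\|_2^2.
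\]
Here we used~\eqref{sector}, the fact that $a$ is interior to $C(m),$ and the inequality $\Re(\nabla g_\eps^m(u)\cdot\nabla\ovl u)\ge m(|u|^2+\eps)^\frac{m-1}2|\nabla u|^2.$

The function $Z(t)=\|\nabla u(t)\|_2+\|u(t)\|_2^{2/(3-m)}$ is therefore nonincreasing. Assume that $Z(0)=1.$ By the mass identity and~\eqref{GN}, $\|u(t)\|_2\le e^{-ct}.$ We apply Theorem~\ref{thmS} with $F=-ag(u).$ It shows that $\|u(t)\|_\infty\le C$ on at least half of each interval $(j,j+1),$ $j\ge1.$ So $\|\nabla u(t)\|_2\le Ce^{-ct},$ and $Z(A)\le\frac12$ for some $A=A(m,a).$

By the scaling~\eqref{scal}, we deduce that $Z\big(t+AZ(t)^{1-m}\big)\le\frac12Z(t)$ for any $t\ge0,$ whatever $Z(0).$ Iterating, we find that $Z(t)=0$ for $t\ge CZ(0)^{1-m}.$
\end{vproof}

\section{Proof of the optimality theorem}
\label{proofopt}

\begin{vproof}{of Theorem~\ref{thmno}.}
\step1{The open set.}
For $j\ge1,$ let $B_j$ be an open ball of radius $r_j=2^{-j}.$ We place the centers in order on a line, so that $B_j$ meets $B_{j-1}$ and $B_{j+1}$ and no other ball. The set $\Omega=\bigcup B_j$ is connected, and its diameter is at most $2.$

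Let $e_j$ be the normalized first Dirichlet eigenfunction of $B_j,$ let $\lambda_j=\lambda r_j^{-2}$ be its eigenvalue, and let $\phi_j=\lambda_jH^{-1}e_j.$ For any $v\in H^1_0(\Omega),$
\[
\int_\Omega\nabla(\phi_j-e_j)\cdot\nabla v=-\int_{\Omega\cap\partial B_j}v\,\frac{\partial e_j}{\partial n}\dd S.
\]
By the trace inequality in $B_j$ and Poincar\'e's inequality in $\Omega,$ $\|\phi_j-e_j\|_2^2$ is at most $C(N,j)$ times the area of $\Omega\cap\partial B_j.$ We choose the overlaps so small that $\lambda_j\|\phi_j-e_j\|_2\le r_j^N$ for all $j.$ Then
\[
\|\phi_j\|_2\to1,\qquad\|\phi_j\|_1\le Cr_j^\frac N2,\qquad\|(H-\lambda_j)\phi_j\|_2\le r_j^N,\qquad\|H^\frac k2\phi_j\|_2\le Cr_j^{-k}.
\]

\step2{A perturbation along $\phi_j$ survives for a long time.}
Let $S(t)$ be the contraction semigroup on $L^2(\Omega)$ defined by the equation (\cite{BD20,BD22}). Let $u_0\in L^2(\Omega),$ $0<\rho\le1$ and $w(t)=S(t)(u_0+\rho\phi_j)-S(t)u_0.$ For large $j,$ $\|w(t)\|_2\le2\rho.$ The two damping terms differ by at most $3|a||w|^m$ if $m>0,$ and by at most $2|a|$ if $m=0.$ Testing the equation of $w$ with $\phi_j$ and using H\"older's inequality, we get
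\[
\Big|\frac{\mathrm d}{\mathrm dt}\Big(e^{\vi\lambda_jt}\int_\Omega w\phi_j\Big)\Big|\le2\rho r_j^N+C\|w\|_2^m\|\phi_j\|_2^m\|\phi_j\|_1^{1-m}\le C\rho^mr_j^\frac{N(1-m)}2.
\]
This computation is made for $H^2$-solutions, and its integrated form extends to $u_0\in L^2(\Omega)$ by density. Since $\int_\Omega w(0)\phi_j=\rho\|\phi_j\|_2^2,$ there is $c_0>0$ such that for large $j,$
\begin{gather}
\label{surv}
\|w(t)\|_2\ge\frac\rho4,\quad\text{for}\quad0\le t\le c_0\big(\rho r_j^{-N/2}\big)^{1-m}.
\end{gather}

\step3{Conclusion.}
For $n\ge1,$ the set
\[
E_n=\big\{u_0\in D(H^{k/2});\ \|S(t)u_0\|_2\le n\eps(t)t^{-\gamma}\text{ for any }t\ge n\big\}
\]
is closed in $D(H^{k/2}).$ Suppose that it has an interior point $u_0.$ Then there is $\delta\in(0,1)$ such that $u_0+\rho_j\phi_j\in E_n$ for all $j,$ where $\rho_j=\delta r_j^k.$ Let $t_j=c_0(\rho_jr_j^{-N/2})^{1-m}.$ Since $N>2k,$ we have $t_j\to\infty.$ By the definition of $\gamma,$ $\rho_jt_j^\gamma$ is a positive constant. But~\eqref{surv} gives $\rho_jt_j^\gamma\le8n\eps(t_j)\to0,$ a contradiction. So each $E_n$ is nowhere dense, and the result follows from Baire's Theorem.
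\end{vproof}

\begin{thebibliography}{99}
\bibitem{B} P.~B\'egout. Finite time extinction for a damped nonlinear Schr\"odinger equation in the whole space. \emph{Electron. J. Differential Equations}, 2020, No.~39.
\bibitem{BD20} P.~B\'egout and J.~I. D\'{\i}az. Finite time extinction for the strongly damped nonlinear Schr\"odinger equation in bounded domains. \emph{J. Differential Equations}, 268:4029--4058, 2020.
\bibitem{BD22} P.~B\'egout and J.~I. D\'{\i}az. Finite time extinction for a class of damped Schr\"odinger equations with a singular saturated nonlinearity. \emph{J. Differential Equations}, 308:252--285, 2022. arXiv:2111.10136.
\bibitem{BD23} P.~B\'egout and J.~I. D\'{\i}az. Finite time extinction for a critically damped Schr\"odinger equation with a sublinear nonlinearity. \emph{Adv. Differential Equations}, 28:311--340, 2023.
\bibitem{BD24} P.~B\'egout and J.~I. D\'{\i}az. Strong stabilization of damped nonlinear Schr\"odinger equation with saturation on unbounded domains. arXiv:2404.06811, 2024.
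\bibitem{BSS} M.~D. Blair, H.~F. Smith and C.~D. Sogge. On Strichartz estimates for Schr\"odinger operators in compact manifolds with boundary. \emph{Proc. Amer. Math. Soc.}, 136:247--256, 2008.
\bibitem{BM} H.~Brezis and F.~Merle. Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions. \emph{Comm. Partial Differential Equations}, 16:1223--1253, 1991.
\bibitem{BZZ} Z.~Brze\'zniak, J.~Zhai and J.~Zhu. Finite time extinction for stochastic nonlinear Schr\"odinger equations with nonlinear damping. arXiv:2612.31819, 2026.
\bibitem{BGT} N.~Burq, P.~G\'erard and N.~Tzvetkov. Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds. \emph{Amer. J. Math.}, 126:569--605, 2004.
\bibitem{CP} L.~A. Caffarelli and I.~Peral. On $W^{1,p}$ estimates for elliptic equations in divergence form. \emph{Comm. Pure Appl. Math.}, 51:1--21, 1998.
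\bibitem{CG} R.~Carles and C.~Gallo. Finite time extinction by nonlinear damping for the Schr\"odinger equation. \emph{Comm. Partial Differential Equations}, 36:961--975, 2011.
\bibitem{CO} R.~Carles and T.~Ozawa. Finite time extinction for nonlinear Schr\"odinger equation in 1D and 2D. \emph{Comm. Partial Differential Equations}, 40:897--917, 2015.
\bibitem{KT} M.~Keel and T.~Tao. Endpoint Strichartz estimates. \emph{Amer. J. Math.}, 120:955--980, 1998.
\bibitem{LP} V.~A. Liskevich and M.~A. Perel$'$muter. Analyticity of submarkovian semigroups. \emph{Proc. Amer. Math. Soc.}, 123:1097--1104, 1995.
\bibitem{M} V.~G. Maz'ya. On the continuity at a boundary point of solutions of quasi-linear elliptic equations. \emph{Vestnik Leningrad. Univ.}, 25:42--55, 1970.
\end{thebibliography}

\end{document}
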